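\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathsf E}
\newcommand{\Pp}{\mathsf P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\ba}{\mathbf a}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\od}{^{\otimes d}}
\newcommand{\1}{\mathbf 1}
\allowdisplaybreaks[2]

\title[Convex Concentration for Symmetric Random Tensors]
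{Two-Sided Convex Concentration for Symmetric Random Tensors with
Arbitrary Independent Coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X=(X_1,\ldots,X_n)$, $n\ge2$, have independent coordinates with an
arbitrary common law. For all $d\ge1$ and $u\ge1$ we show that the largest
deviation of a convex $1$-Lipschitz function of $X\od$ at probability level
$e^{-u}$ is
\[
 R^d-r^d+\min\left\{R^d,\
 \sqrt d\,R^{d-1}\beta+dR^{d-2}\sqrt{nuV_1}\right\},
\]
up to absolute constants in the deviation and in the exponent. Here $r$ and
$R$ are quantiles of $\norm X$, the number $\beta$ measures gaps between
quantiles of $X_1$, and $V_1$ is a one-dimensional variance. No moment
assumption is made. A version for unequal marginals is also proved. For
subgaussian coordinates we obtain the minimax rate for all deviations, with
the sharp dependence on the subgaussian norm, and one fixed law is extremal
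for all degrees and deviations. The proof shows that convex functions of
$x\od$ correspond, in both directions, to semiconvex functions on a sphere.
\end{abstract}

\maketitle

\section{Introduction}

Convex Lipschitz functions of independent bounded variables have Gaussian
tails, by a theorem of Talagrand \cite{Talagrand}. For unbounded variables
two kinds of sharp results are known. The first describes the laws that have
dimension-free concentration. Bobkov and G\"otze \cite{BG} and Gozlan,
Roberto, Samson, Shu and Tetali \cite{GRSST} expressed such properties
through the increments of the monotone map that sends the symmetric
exponential law to the given law. The second kind gives the worst case over a
class of laws in a fixed dimension. For the subgaussian class this was done by
Huang and Tikhomirov \cite[Theorem~1.3 and Proposition~1.4]{HT}.

Vershynin \cite{Vershynin} extended convex concentration to tensors
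$x_1\otimes\cdots\otimes x_d$ with independent factors, and Sambale
\cite{Sambale} allowed heavier tails. Vershynin asked about the symmetric
tensor $X\od$. Hu \cite{Hu} answered the convex part of the question for
centered, variance-one coordinates with $\psi_2$ norm at most $K$. He proved
that, at level $e^{-c_Ku}$, the deviation is at most
\begin{equation}\label{eq:hu}
 C_Kn^{(d-1)/2}\left(d\sqrt u+\sqrt{du\log(e+n/u)}\right),
 \qquad 1\le u\le c_Kn/d^2.
\end{equation}
He also showed that, at each scale in this range, some subgaussian law attains
the bound. For larger $u$ he gave upper bounds only
\cite[Theorem~2.6]{Hu}. The dependence on $K$ was not determined, and
\eqref{eq:hu} does not say how a given law behaves.

We determine the concentration function of each individual law, for all $n$,
$d$ and $u$ and with absolute constants. The bound \eqref{eq:hu} follows from
our estimates, now with its sharp dependence on $K$ and its continuation to
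all deviations. The logarithm in \eqref{eq:hu} turns out to measure gaps
between quantiles. It is absent for Gaussian coordinates, for example.

The geometric starting point is Hu's observation that $x\mapsto x\od$
stretches radial directions by a factor $d$ but tangential directions only by
$\sqrt d$, with a controlled quadratic error \cite[Section~4]{Hu}. We turn
this into an equivalence. On the sphere of radius $R$, put $\ell=R/\sqrt d$.
Up to normalization, a convex Lipschitz function of $x\od$ is the restriction
of a function in the class
\[
 \cS_\ell=\left\{g:\ g\text{ is $1$-Lipschitz and }
 g(x)+\frac{\norm x^2}{2\ell}\text{ is convex}\right\}.
\]
Conversely, a gap between two level sets of such a function, which must be
even if $d$ is even, produces a gap for a convex function of the tensor.

The probabilistic task is therefore to find the concentration function of
$\cS_\ell$ under a product measure. For the upper bound we use Maurey's
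infimum convolution method \cite{Maurey} in place of Hu's coupling, and we
allow a defect in each coordinate. Semiconvex test functions were used in a
related way by Gozlan, Roberto and Samson \cite{GRS}. The separate treatment
of small and large scales follows \cite{Gozlan12,GRSST}, and the passage from
a variance bound to an exponential bound is in the spirit of \cite{BL}. For
the lower bound we show that two kinds of functions suffice: distances to
orthants, and envelopes built from sums of functions of one variable. The
latter are tested against tilted product measures, much as in the
large-deviation argument of \cite{Gozlan09}.

One case of the lower bound is left out, namely even $d$ when some marginal
law occurs exactly once. The formula can fail there; see
Remark~\ref{rem:even}. We do not consider improvements for special
functionals such as Euclidean norms.

\section{Main results}

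The letters $c,C$ denote positive absolute constants that may change from line
to line. We write $\norm\cdot$ for the Euclidean norm on $\R^n$ and for the
Hilbert norm on $H_d=(\R^n)^{\otimes_2d}$, and we put
$\norm Y_{\psi_\alpha}=\inf\{a>0:\E e^{|Y/a|^\alpha}\le2\}$. For a real random
variable $Y$ and $u\ge1$, let
\begin{gather*}
 q_u^+(Y)=\max\{b:\Pp\{Y\ge b\}\ge e^{-u}\},\qquad q_u^-(Y)=-q_u^+(-Y),\\
 \osc_uY=q_u^+(Y)-q_u^-(Y).
\end{gather*}
Then $\Pp\{Y>q_u^+(Y)\}\le e^{-u}$, and
$\Pp\{|Y-m|\ge\frac12\osc_uY\}\ge e^{-u}$ for every $m\in\R$.

The coordinates of $X$ are always independent. We realize them as
$X_i=T_i(\xi_i)$, where $T_i$ is nondecreasing and left-continuous and
$\xi,\xi_1,\ldots,\xi_n$ are independent with density $e^{-|a|}/2$. The
function $f:H_d\to\R$ is convex and $L$-Lipschitz, $Z=f(X\od)$, and $M$ is a
median of $Z$. For $u\ge1$ put
\begin{equation}\label{eq:radii}
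 r=q_u^-(\norm X),\qquad R=q_u^+(\norm X),\qquad \ell=R/\sqrt d.
\end{equation}
Let $\cC_\kappa$ be the set of $\phi\in C^1(\R)$ such that
$\phi'(x)+\kappa x$ is nondecreasing.

Suppose first that all $T_i$ equal $T$. Define
\begin{equation}\label{eq:beta}
 \beta(u)=\sup\left\{\sqrt{\frac us}\,\big|T(\pm(a+s))-T(\pm a)\big|:
 \ a\ge0,\ 1\le s\le u,\ ue^a\le ns\right\},
\end{equation}
where the two signs agree. Let $a_u=\log_+(n/u)$, let $\bar X_1$ be $X_1$
clipped to the interval $[T(-a_u),T(a_u)]$, and put
\[
 V_1=\sup\left\{\Var\phi(\bar X_1):\ \phi\in\cC_1,\
 \E\phi'(\bar X_1)^2\le\ell^2/n\right\}.
\]

\begin{theorem}\label{thm:main}
Let $n\ge2$, $d\ge1$, $u\ge1$, and let $X_1,\ldots,X_n$ be independent and
identically distributed. Put
\[
 F(u)=R^d-r^d+\min\left\{R^d,\
 \sqrt d\,R^{d-1}\beta(u)+dR^{d-2}\sqrt{nuV_1}\right\},
\]
with $F(u)=0$ if $R=0$. For every convex $L$-Lipschitz $f$,
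\begin{equation}\label{eq:upper}
 \Pp\{|Z-M|>CLF(u)\}\le12e^{-u/2}.
\end{equation}
Conversely, there is a convex $1$-Lipschitz $f$ such that, for every
$m\in\R$,
\begin{equation}\label{eq:lower}
 \Pp\{|f(X\od)-m|\ge cF(u)\}\ge e^{-Cu}.
\end{equation}
\end{theorem}

For unequal marginals the clipping levels have to be optimized. A
\emph{window} $\ba$ is a family of numbers $a_i^-,a_i^+\in[0,\infty)$. It
defines
\[
 \bar T_i(a)=T_i\big(\max\{-a_i^-,\min\{a,a_i^+\}\}\big),\qquad
 \bar X_i=\bar T_i(\xi_i),
\]
so that $\bar X$ is the projection of $X$ onto a box. Put
\begin{align*}
 \sigma(\ba)&=\max_i\sup\left\{\frac{\bar T_i(a+s)-\bar T_i(a)}{\sqrt s}:
 a\in\R,\ 1\le s\le u\right\},\\
 V(\ba)&=\sup\Big\{\sum_i\Var\phi_i(\bar X_i):\ \phi_i\in\cC_1,\
 \sum_i\E\phi_i'(\bar X_i)^2\le\ell^2\Big\},\\
 W&=\inf_{\ba}\left\{q_u^+(\norm{X-\bar X})+\sqrt u\,\sigma(\ba)
 +\frac{\sqrt{uV(\ba)}}\ell\right\}.
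\end{align*}

\begin{theorem}\label{thm:general}
Let $X_1,\ldots,X_n$ be any independent random variables, let $d\ge1$ and
$u\ge1$, and put
\[
 F(u)=R^d-r^d+\min\{R^d,\sqrt d\,R^{d-1}W\},
\]
with $F(u)=0$ if $R=0$. Then \eqref{eq:upper} holds. If $d$ is odd, or if
every marginal law occurs at least twice, then \eqref{eq:lower} holds as well.
\end{theorem}

Under a fourth moment assumption the estimate takes a simpler form. For
unequal marginals, $\beta(u)$ denotes the maximum of \eqref{eq:beta} over
$T=T_1,\ldots,T_n$.

\begin{corollary}\label{cor:fourth}
Assume that $\E X_i^2=1$ and $\E X_i^4\le m_4$. For $u\ge1$ put
\[
 G(u)=d\sqrt{m_4u}+\sqrt d\,\beta(u).
\]
If $G(u)\le\sqrt n$, then
\begin{equation}\label{eq:fourth}
 \Pp\{|Z-M|>CLn^{(d-1)/2}G(u)\}\le Ce^{-u/2}.
\end{equation}
Suppose in addition that the coordinates have a common law $\mu$ that is not a
point mass, that $m_4=\E X_1^4$, and that $G(u)\le c_\mu\sqrt n$. Then
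\eqref{eq:lower} holds with $n^{(d-1)/2}G(u)$ in place of $F(u)$ and with
constants depending only on $\mu$.
\end{corollary}

We turn to the subgaussian class. For $w,s>0$ put
\[
 J(w)=\frac w{K^2}\min\left\{1,\frac{\log(1+w/n)}{\log(eK)}\right\},\qquad
 w_s=n\left[\Big(1+\frac s{\sqrt n}\Big)^{2/d}-1\right],
\]
and define
\[
 \cI(s)=\begin{cases}
 \dfrac{s^2}{K^2\big[d^2\log(eK)+d\log(e+n/s^2)\big]},&0<s\le\sqrt n,\\[3mm]
 J(w_s),&s>\sqrt n.
 \end{cases}
\]

\begin{theorem}\label{thm:subg}
Assume that $\E X_i^2=1$ and $\norm{X_i}_{\psi_2}\le K$. For all $n$, $d$ and
$s>0$,
\begin{equation}\label{eq:subg}
 \Pp\{|Z-M|>Ln^{(d-1)/2}s\}\le Ce^{-c\cI(s)}.
\end{equation}
For $s\le\sqrt n$ the same bound holds with $\E Z$ in place of $M$.
\end{theorem}

For fixed $K$ and $s\le\sqrt n$, the rate $\cI$ is comparable to the rate in
\cite[Theorem~2.2]{Hu}. The factor $K^2\log(eK)$ is the one found by Jeong,
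Li, Plan and Y{\i}lmaz \cite{JLPY} for the concentration of $\norm X$. The
next theorem shows that the whole rate is sharp, and that the extremal law
need not depend on the scale.

\begin{theorem}\label{thm:subg-lower}
For every $K\ge10$ there is a symmetric law $\mu_K$, with variance one and
$\psi_2$ norm at most $K$, that has the following property. Let
$n\ge K^2\log(eK)$, $d\ge1$ and $\cI(s)\ge1$, and let
$X\sim\mu_K^{\otimes n}$. Then there is a convex $1$-Lipschitz $f$ such that,
for every $m\in\R$,
\[
 \Pp\{|f(X\od)-m|\ge cn^{(d-1)/2}s\}\ge e^{-C\cI(s)}.
\]
\end{theorem}

\section{Infimum convolution for product measures}\label{sec:product}

In this section $u\ge1$, $\ell>0$ and a window $\ba$ are arbitrary. We write
$\sigma=\sigma(\ba)$ and $V=V(\ba)$, and we drop the index $i$ in
one-dimensional statements. By monotonicity and subdivision,
\begin{equation}\label{eq:increments}
 |\bar T(a)-\bar T(b)|\le
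 \begin{cases}
 \sigma,&|a-b|\le1,\\
 \sigma\sqrt{|a-b|},&1\le|a-b|\le u,\\
 2\sigma|a-b|/\sqrt u,&|a-b|\ge u.
 \end{cases}
\end{equation}
Also $|\bar T(a)-\bar T(b)|\le\sigma(1+|a-b|)$ for all $a,b$.

We begin with a Hardy-type estimate. It shows in particular that $V$ is
finite.

\begin{lemma}\label{lem:hardy}
Let $\phi\in\cC_1$. Then
\begin{equation}\label{eq:hardy1}
 \Var\phi(\bar X)\le C\sigma^2\E\phi'(\bar X)^2+C\E(\bar X-T(0))^4.
\end{equation}
If $h\in C^1(\R)$ and $|h'|\le(|\phi'|-3\sigma)_+$, then
\begin{equation}\label{eq:hardy2}
 \Var h(\bar X)\le C\sigma^2\E\phi'(\bar X)^2.
\end{equation}
\end{lemma}

\begin{proof}
For $j\in\mathbb Z$ let $I_j=[\bar T(j),\bar T(j+1)]$, and let
$\Delta_j\le\sigma$ be its length. For any $h\in C^1$, the difference
$|h(\bar T(a))-h(T(0))|$ is at most the sum of $\Delta_j\sup_{I_j}|h'|$ over
the unit intervals between $0$ and $a$. Cauchy--Schwarz with weights
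$e^{|j|/2}$ gives
\[
 \Var h(\bar X)\le C\sum_je^{-|j|}\Delta_j^2\sup_{I_j}|h'|^2.
\]
Put $m_j=\inf_{j\le a\le j+1}|\phi'(\bar T(a))|$. Since $\phi'(x)+x$ is
nondecreasing, $\phi'$ on $I_j$ is bounded above through any point of
$I_{j+1}$ and below through any point of $I_{j-1}$. Hence
\[
 \sup_{I_j}|\phi'|\le m_{j-1}+m_{j+1}+\Delta_{j-1}+\Delta_j+\Delta_{j+1}.
\]
Both claims now follow from
\[
 \sum_je^{-|j|}m_j^2\le C\E\phi'(\bar X)^2,\qquad
 \sum_je^{-|j|}\Delta_j^4\le C\E(\bar X-T(0))^4.\qedhere
\]
\end{proof}

The next lemma compares exponential and truncated moments of a slowly varying
function.

\begin{lemma}\label{lem:slow}
Let $k:\R\to\R$ be measurable, with $\E k(\xi)=0$ and
$|k(a)-k(b)|\le(1+|a-b|)/4$ for all $a,b$. Then
\[
 \E k(\xi)^2e^{|k(\xi)|}\le C\,\E\min\{k(\xi)^2,1\}.
\]
\end{lemma}

\begin{proof}
We have $|k(0)|\le1/2$. Let $a_0=\inf\{|a|:|k(a)|>1\}$. On $\{|\xi|<a_0\}$ the
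inequality holds pointwise with $C=e$, so assume $a_0<\infty$. Choose $a_1$
with $|a_1|\le a_0+1$ and $|k(a_1)|>1$. Then $|k|\ge1/2$ on $[a_1-1,a_1+1]$,
and therefore $\E\min\{k^2,1\}\ge ce^{-a_0}$. For $|a|\ge a_0$ we have
$|k(a)|\le2+(|a|-a_0)/4$. Hence $\{|\xi|\ge a_0\}$ contributes at most
$Ce^{-a_0}$ to the left side.
\end{proof}

We use Maurey's inequality for the exponential law
\cite[Theorem~1]{Maurey} in the following form. If $F_1,F_2$ are bounded and
measurable and
\begin{equation}\label{eq:maurey}
 F_1(a)-F_2(b)\le\tfrac1{36}\min\{|a-b|,|a-b|^2\}\qquad(a,b\in\R),
\end{equation}
then $\E e^{F_1(\xi)}\,\E e^{-F_2(\xi)}\le1$.

Let $\lambda,\kappa>0$ and $\tau=\sqrt{u/\lambda}$. In every dimension, let
$\mathcal K$ be the class of $\tau$-Lipschitz functions $\phi$ such that
$\phi(x)+\kappa\norm x^2/2$ is convex, and put
\[
 Q\phi(x)=\inf_z\left\{\phi(z)+\frac{\norm{x-z}^2}{2\lambda}\right\}.
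\]

\begin{lemma}\label{lem:one}
Assume that $\lambda\ge144^2\sigma^2$ and $\kappa\lambda\le1/2$. For every
$\phi\in\mathcal K$ on $\R$ there is $\chi\in\cC_{4\kappa}$ such that
\begin{equation}\label{eq:one}
 \log\left(\E e^{Q\phi(\bar X)}\,\E e^{-\phi(\bar X)}\right)
 \le C_0\Var\chi(\bar X)-\frac\lambda{128}\E\chi'(\bar X)^2,
\end{equation}
where $C_0$ is an absolute constant.
\end{lemma}

\begin{proof}
Put $\psi=Q\phi$. The function minimized in its definition is strongly convex
with modulus $1/\lambda-\kappa\ge1/(2\lambda)$. Let $z_x$ be the minimizer.
Then $(x-z_x)/\lambda$ is a subgradient of $\phi$ at $z_x$, and monotonicity
of the subdifferential of $\phi(z)+\kappa z^2/2$ shows that $x\mapsto z_x$ is
nondecreasing and $(1-\kappa\lambda)^{-1}$-Lipschitz. Thus $\psi\in C^1$,
$\psi'(x)=(x-z_x)/\lambda$, and
\[
 |\psi'|\le\tau,\qquad -2\kappa\le\psi''\le1/\lambda\ \text{ a.e.},\qquad
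 \phi\ge\psi+D,\quad D:=\lambda\psi'^2/4.
\]
The last inequality is strong convexity evaluated at $z=x$.

Write $\psi=\psi_1+\psi_2$, where $\psi_1'$ is $\psi'$ clipped to
$[-\lambda^{-1/2},\lambda^{-1/2}]$. By Cauchy--Schwarz, the left side of
\eqref{eq:one} is at most $\frac12(\log P_1+\log P_2)$, where
\[
 P_j=\E e^{2\psi_j(\bar X)}\,\E e^{-2\psi_j(\bar X)-D(\bar X)}.
\]

We first show that $P_2\le1$. Let $x=\bar T(a)$, $y=\bar T(b)$, $h=|x-y|$ and
$p=|\psi'(y)|$. Between $x$ and $y$ we have
$|\psi_2'|\le\min\{\tau,(p+h/\lambda-\lambda^{-1/2})_+\}$. Since
$2hp\le\lambda p^2/4+4h^2/\lambda$,
\[
 2\psi_2(x)-2\psi_2(y)-D(y)\le
 \min\left\{\Big(\frac{6h^2}\lambda-\frac{2h}{\sqrt\lambda}\Big)_+,\
 2\tau h\right\}.
\]
Apply \eqref{eq:increments}. If $|a-b|\le1$, then $h\le\sqrt\lambda/3$ and the
right side vanishes. If $1\le|a-b|\le u$, it is at most
$6\sigma^2|a-b|/\lambda$. If $|a-b|\ge u$, it is at most
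$4\sigma|a-b|/\sqrt\lambda$. So \eqref{eq:maurey} holds, and $P_2\le1$.

To bound $P_1$, put $\chi=2\psi_1\in\cC_{4\kappa}$ and
$k(a)=\chi(\bar T(a))-\E\chi(\bar X)$. Since $|\chi'|\le2\lambda^{-1/2}$,
Lemma~\ref{lem:slow} applies to $k$. Let $z=\lambda\chi'(\bar X)^2/16$, so
that $0\le z\le\min\{1/4,D(\bar X)\}$. With $k=k(\xi)$, Taylor's formula gives
\[
 e^k\le1+k+k^2e^{|k|},\qquad e^{-k-z}\le1-k-z+(k^2+z^2)e^{|k|}.
\]
Considering $|k|\le1$ and $|k|>1$ separately, we get
$z^2e^{|k|}\le\frac34z+k^2e^{|k|}$. Therefore
\[
 \log P_1\le3\E k^2e^{|k|}-\tfrac14\E z
 \le C\Var\chi(\bar X)-\frac\lambda{64}\E\chi'(\bar X)^2.\qedhere
\]
\end{proof}

\medskip
\noindent\textit{Tensorization.}
Maurey's induction for convex functions preserves semiconvexity, and the
defects in \eqref{eq:one} are summed by the definition of $V$.

\begin{theorem}\label{thm:semiconvex}
Put $w=\sqrt u\,\sigma+\sqrt{uV}/\ell$. If $w\le c\ell$, then every
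$g\in\cS_\ell$ satisfies
\[
 \Pp\{|g(\bar X)-\E g(\bar X)|>Cw\}\le2e^{-u/2}.
\]
\end{theorem}

\begin{proof}
If $w=0$, then $\bar X$ is constant. Otherwise put
\[
 A=\max\{144^2,128C_0\},\qquad \lambda=Aw^2/u,\qquad \kappa=\tau/\ell.
\]
Then $\sigma^2\le\lambda/A$, $V\le\lambda\ell^2/A$, and
$\kappa\lambda=\sqrt A\,w/\ell\le1/2$ if $c$ is small. Let $b_i$ be the
supremum over $\phi\in\mathcal K$ of the left side of \eqref{eq:one} for
$\bar X_i$. For any $\chi_1,\ldots,\chi_n\in\cC_{4\kappa}$, rescaling in the
definition of $V$ gives
\[
 \sum_i\Var\chi_i(\bar X_i)
 \le V\Big(16\kappa^2+\frac1{\ell^2}\sum_i\E\chi_i'(\bar X_i)^2\Big)
 \le\frac{16u}A+\frac\lambda A\sum_i\E\chi_i'(\bar X_i)^2.
\]
Lemma~\ref{lem:one} now yields $\sum_ib_i\le u$.

We claim that every $\phi\in\mathcal K$ on $\R^j$ satisfies
\[
 \E e^{Q\phi(\bar X_1,\ldots,\bar X_j)}\,
 \E e^{-\phi(\bar X_1,\ldots,\bar X_j)}\le e^{b_1+\cdots+b_j}.
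\]
For $j=1$ this is the definition of $b_1$. For the induction step let
$Y=(\bar X_1,\ldots,\bar X_{j-1})$ and
\[
 \phi_1(x,y)=\inf_{z\in\R^{j-1}}
 \Big\{\phi(z,y)+\frac{\norm{x-z}^2}{2\lambda}\Big\},\qquad
 H(y)=\log\E e^{\phi_1(Y,y)}.
\]
Since $\kappa\le1/\lambda$, the expression in braces plus $\kappa y^2/2$ is
jointly convex in $(z,y)$. Hence $\phi_1(x,\cdot)\in\mathcal K$, and
$H\in\mathcal K$ by H\"older's inequality. The definition of $Q$ and the
induction hypothesis give, respectively,
\[
 \E e^{Q\phi(Y,y)}\le e^{QH(y)},\qquad
 \E e^{-\phi(Y,y)}\le e^{b_1+\cdots+b_{j-1}-H(y)}.
\]
Integrating both inequalities in $y$ proves the claim.

Take $\phi=\tau g$. Since $Q\phi\ge\phi-\lambda\tau^2/2=\phi-u/2$, we obtain
$\E e^{\tau g(\bar X)}\E e^{-\tau g(\bar X)}\le e^{3u/2}$. By Jensen's
inequality, $\E e^{\pm\tau(g(\bar X)-\E g(\bar X))}\le e^{3u/2}$. Apply
Markov's inequality at the level $2u/\tau=2\sqrt A\,w$.
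\end{proof}

We call the window $a_i^\pm=a_u=\log_+(n/u)$ \emph{canonical}.

\begin{lemma}\label{lem:canonical}
For the canonical window, $\sqrt u\,\sigma\le2\beta(u)$. With probability at
least $1-2e^{-u/2}$, we have $\norm{X-\bar X}\le4\beta(u)$ and at most $10u$
coordinates are clipped. If the coordinates are identically distributed, then
$nV_1\le V\le2nV_1$.
\end{lemma}

\begin{proof}
If $u\ge n$, then $\sigma=0$. If $u<n$, every pair $(a,s)$ with
$0\le a\le a_u$ and $1\le s\le u$ is allowed in \eqref{eq:beta}. Splitting an
interval at the origin gives the first claim.

Put $e_i=(|\xi_i|-a_u)_+$ and $N=\sum_i(e_i+\1_{\{e_i>0\}})$. The event
$\{e_i>0\}$ has probability at most $u/n$, and on it $e_i$ is standard
exponential. Thus $\E e^{N/2}\le e^{3u}$, and
\[
 \Pp\{N>10u\}\le e^{-2u},\qquad
 \Pp\{\max_ie_i>u\}\le ue^{-u}\le e^{-u/2}.
\]
Outside these events, the pair $(a_u,s_i)$ with $s_i=\max\{e_i,1,u/n\}$ is
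allowed in \eqref{eq:beta}. Hence
\[
 \norm{X-\bar X}^2\le\frac{\beta(u)^2}u\sum_{e_i>0}s_i
 \le\frac{\beta(u)^2}u(N+u)\le11\beta(u)^2.
\]
Finally, equal functions $\phi_i$ give $V\ge nV_1$. Rescaling gives
$\Var\phi_i(\bar X_i)\le V_1(1+n\E\phi_i'(\bar X_i)^2/\ell^2)$, so
$V\le2nV_1$.
\end{proof}

\section{Tensor estimates on a sphere}\label{sec:geometry}

Here $R>0$ is arbitrary and $\ell=R/\sqrt d$. We pass from convex functions of
the tensor to $\cS_\ell$, and then back. Semiconvex functions will be built by
the following device.

\begin{lemma}\label{lem:envelope}
Let $B\subset\R^n$. For $x\in B$ let $|c_x|\le\ell$ and $\norm{v_x}\le1$, and
put $p_x(y)=c_x+\ip{v_x}{y-x}-\norm{y-x}^2/\ell$. Then
\[
 g=\tfrac15\max\Big\{-\ell,\ \sup_{x\in B}p_x\Big\}\in\cS_\ell.
\]
\end{lemma}

\begin{proof}
The function $5g(y)+\norm y^2/\ell$ is a finite supremum of convex functions.
Where $p_x(y)\ge-\ell$ we have $\norm{y-x}\le2\ell$, and hence
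$\norm{\nabla p_x(y)}\le5$. So each $\max\{-\ell,p_x\}$ is $5$-Lipschitz.
\end{proof}

For unit vectors $x,y$ put $\theta=\ip xy$ and
$\delta=1-\theta=\norm{x-y}^2/2$. For $w\perp x$ let
$D_xw=\sum_{j=1}^dx^{\otimes(j-1)}\otimes w\otimes x^{\otimes(d-j)}$. Then
\begin{equation}\label{eq:D}
 \norm{D_xw}=\sqrt d\,\norm w,\qquad \ip{D_xw}{x\od}=0,\qquad
 \ip{D_xw}{y\od}=d\theta^{d-1}\ip wy.
\end{equation}
The inequality \eqref{eq:taylor} below is a form of the estimate in
\cite[Lemma~4.2]{Hu}.

\begin{lemma}\label{lem:forward}
Let $f:H_d\to\R$ be convex and $1$-Lipschitz, with $f(0)=0$. There is
$g\in\cS_\ell$ such that $f(x\od)=5\sqrt d\,R^{d-1}g(x)$ whenever $\norm x=R$.
\end{lemma}

\begin{proof}
By scaling, assume $R=1$. For unit vectors $x,y$, let $w=y-\theta x$ be the
projection of $y-x$ onto $x^\perp$. Then $\norm w^2=\delta(2-\delta)$. Using
\eqref{eq:D} and $1-\theta^j\le j\delta$, we get
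\begin{align}
 \norm{y\od-x\od-D_xw}^2
 &=2(1-\theta^d)-d\norm w^2+2d\norm w^2(1-\theta^{d-1})\notag\\
 &\le d\delta^2+4d(d-1)\delta^2\le d^2\norm{x-y}^4.\label{eq:taylor}
\end{align}
Put $c_x=f(x\od)/\sqrt d$, so that $|c_x|\le\ell$. Pairing with a subgradient
of $f$ at $x\od$, we find $v_x$ with $\norm{v_x}\le1$ such that
\[
 c_y\ge c_x+\ip{v_x}{y-x}-\norm{y-x}^2/\ell\qquad\text{for all unit }y.
\]
Apply Lemma~\ref{lem:envelope} with $B$ the unit sphere.
\end{proof}

\begin{lemma}\label{lem:backward}
Let $g\in\cS_\ell$, and assume that $g$ is even if $d$ is even. Let
$0<\gamma\le\ell$ and $\norm x=R$. Then the distance from $x\od$ to the convex
hull of
\[
 \{y\od:\norm y=R,\ g(y)\le g(x)-\gamma\}
\]
is at least $\sqrt d\,R^{d-1}\gamma/14$.
\end{lemma}

\begin{proof}
Again assume $R=1$, so that $\ell=d^{-1/2}$. There is $v$ with $\norm v\le1$
such that $g(y)\ge g(x)+\ip v{y-x}-\norm{y-x}^2/(2\ell)$ for all $y$. Let $w$
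be the projection of $v$ onto $x^\perp$, and put
\[
 S=6x\od+D_xw/\sqrt d,\qquad\norm S\le7.
\]
Let $y$ be a unit vector with $g(y)\le g(x)-\gamma$. It suffices to show that
\[
 \ip S{x\od-y\od}=6(1-\theta^d)-\sqrt d\,\theta^{d-1}\ip wy
 \ge\sqrt d\,\gamma/2.
\]
If $d$ is even, we may replace $y$ by $-y$ and so assume $\theta\ge0$. The
choice of $v$ gives $\ip wy\le-\gamma+2\sqrt d\,\delta$.

If $\delta\le1/(2d)$, then $1/2\le\theta^{d-1}\le1$ and
$1-\theta^d\ge d\delta/2$. The expression is then at least
$3d\delta+\sqrt d\,\gamma/2-2d\delta$. If $\delta>1/(2d)$, then
$\theta^d\le e^{-1/2}$. Since $\norm{D_xw}/\sqrt d\le1$, the expression is
then at least $6(1-e^{-1/2})-1\ge1\ge\sqrt d\,\gamma$.
\end{proof}

\section{Proof of the concentration bounds}

We combine Sections~\ref{sec:product} and~\ref{sec:geometry}. The radii and
the window are left free, since the applications choose them differently.

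\begin{proposition}\label{prop:upper}
Let $0\le r\le R$ with $R>0$, let $\ell=R/\sqrt d$, and let $\delta\ge0$. Fix
a window, define $w$ as in Theorem~\ref{thm:semiconvex}, and put
\begin{align*}
 \Phi&=R^d-r^d+\min\{R^d,\sqrt d\,R^{d-1}(\delta+w)\},\\
 p&=\Pp\{\norm X\notin[r,R]\}+\Pp\{\norm{X-\bar X}>\delta\}+2e^{-u/2}.
\end{align*}
Then $\Pp\{|Z-M|>CL\Phi\}\le2p$.
\end{proposition}

\begin{proof}
Assume $L=1$ and $f(0)=0$. It is enough to find $m$ with
$\Pp\{|Z-m|>C\Phi\}\le p$. Indeed, either $p\ge1/2$ and there is nothing to
prove, or $|M-m|\le C\Phi$. We use the elementary bound
\[
 R^d-r^d\ge\tfrac12\min\{R^d,dR^{d-1}(R-r)\}.
\]
If $R-r>R/d$ or $\delta+w>c\ell$, then $\Phi\ge cR^d$. Since
$|Z|\le\norm X^d$, we can take $m=0$.

Otherwise let $g$ be given by Lemma~\ref{lem:forward}. For $r\le\norm x\le R$,
radial projection onto the sphere of radius $R$ shows that
\[
 |f(x\od)-5\sqrt d\,R^{d-1}g(x)|
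 \le R^d-r^d+5\sqrt d\,R^{d-1}(R-r)\le11(R^d-r^d).
\]
Also $|g(X)-g(\bar X)|\le\norm{X-\bar X}$. Theorem~\ref{thm:semiconvex} gives
the claim with $m=5\sqrt d\,R^{d-1}\E g(\bar X)$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:upper} in Theorems~\ref{thm:main}
and~\ref{thm:general}]
If $R=0$, then $Z=M=f(0)$ with probability at least $1-e^{-u}$. Otherwise
apply Proposition~\ref{prop:upper} with the radii \eqref{eq:radii}. For
Theorem~\ref{thm:main}, take the canonical window and $\delta=4\beta(u)$, and
use Lemma~\ref{lem:canonical}. For Theorem~\ref{thm:general}, take
$\delta=q_u^+(\norm{X-\bar X})$ and let the window approach the infimum in
$W$. In both cases $p\le6e^{-u/2}$.
\end{proof}

\section{Fourth moments and the full subgaussian range}

We now evaluate the upper bound under moment assumptions.

\begin{proof}[Proof of \eqref{eq:fourth}]
Write $G=G(u)$ and $\beta=\beta(u)$. Since $m_4\ge1$, we have $u\le n$. Use
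the canonical window, and let $x_*=\max_i\sup|\bar T_i|$. Some $|X_i|$ is at
least $x_*$ with probability at least $u/(2n)$, so $x_*^4\le2nm_4/u$. Each
coordinate is clipped with probability at most $u/n$. Hence
\[
 |\E\bar X_i^2-1|\le3\sqrt{m_4u/n},\qquad \E\bar X_i^4\le3m_4.
\]
By Bernstein's inequality, $|\norm{\bar X}^2-n|\le C\sqrt{m_4nu}$ with
probability at least $1-2e^{-u}$. On the event of Lemma~\ref{lem:canonical},
\[
 \big|\norm X^2-\norm{\bar X}^2\big|\le10ux_*^2+2\norm{X-\bar X}^2
 \le C(\sqrt{m_4nu}+\beta^2).
\]
Thus $|\norm X^2-n|\le y:=CG\sqrt n/d$ with probability at least
$1-4e^{-u/2}$.

Apply Proposition~\ref{prop:upper} with $R^2=n+y$, $r^2=(n-y)_+$ and
$\delta=4\beta$. Since $y\le Cn/d$, we have $R^{d-1}\le Cn^{(d-1)/2}$ and
$R^d-r^d\le2dR^{d-2}y\le Cn^{(d-1)/2}G$. The number $T_i(0)$ is a median of
$X_i$, so \eqref{eq:hardy1} gives $V\le C\sigma^2\ell^2+Cnm_4$. Since
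$\ell^2\ge n/d$, it follows that $\sqrt d\,(\delta+w)\le CG$.
\end{proof}

The subgaussian case also needs a Bennett-type bound for the norm.

\begin{lemma}\label{lem:bennett}
If $\E X_i^2=1$ and $\norm{X_i}_{\psi_2}\le K$, then
$\E X_i^4\le CK^2\log(eK)$ and
\[
 \Pp\{\norm X^2>n+w\}\le e^{-cJ(w)},\qquad w>0.
\]
\end{lemma}

\begin{proof}
Note that $K\ge1$. Let $Y=X_i^2$, $b=16K^2\log(eK)$, $h(x)=e^x-1-x$ and
$0<\theta\le1/(2K^2)$. If $Y\le b$, then $h(\theta Y)\le Yh(\theta b)/b$ by
convexity. If $Y>b$, then
\[
 h(\theta Y)\le C\theta^2K^4e^{3Y/(4K^2)}\le C\theta^2e^{Y/K^2}.
\]
Therefore
\[
 \log\E e^{\theta(Y-1)}\le\E h(\theta Y)\le C_1h(\theta b)/b.
\]
Dividing the last inequality by $\theta^2$ and letting $\theta\to0$ gives the
moment bound. Now take
$\theta=\min\{1/(2K^2),b^{-1}\log(1+w/(C_1n))\}$. Since
$h(x)\le x(e^x-1)/2$, we have $nC_1h(\theta b)/b\le\theta w/2$. By Markov's
inequality the probability is at most $e^{-\theta w/2}$.
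\end{proof}

For $s\le\sqrt n$ we have $w_s\asymp s\sqrt n/d$, and hence
\begin{equation}\label{eq:Jsmall}
 J(w_s)\asymp\frac{s^2}{d^2K^2\log(eK)}.
\end{equation}
In particular, the two branches of $\cI$ are comparable at $s=\sqrt n$. For
$\lambda\ge1$ we also have $w_{\lambda s}\le\lambda^2w_s$ and
$J(\lambda w)\le\lambda^2J(w)$. So multiplying $s$ by a constant changes
$\cI(s)$ by at most a constant factor.

\begin{proof}[Proof of Theorem~\ref{thm:subg}]
Assume $L=1$ and $f(0)=0$. The subgaussian tail gives
$|T_i(a)|\le K\sqrt{|a|+\log4}$. In \eqref{eq:beta} we have $a+s\le a_u+2s$,
and therefore
\[
 \beta(u)\le CK\sqrt{u\log(e+n/u)}.
\]

Let $s\le\sqrt n$. Put $D=d^2\log(eK)+d\log(e+n/s^2)$ and
$u=\varepsilon\cI(s)=\varepsilon s^2/(K^2D)$, where $\varepsilon$ is a small
absolute constant. If $u<1$, the claim is trivial. Otherwise
\[
 \log(e+n/u)\le\log(e+n/s^2)+\log(K^2D/\varepsilon)
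 \le5D/d+\log(1/\varepsilon).
\]
With Lemma~\ref{lem:bennett}, this gives
$G(u)^2\le C\varepsilon\log(e/\varepsilon)s^2$. For small $\varepsilon$,
\eqref{eq:subg} follows from \eqref{eq:fourth}. The case
$\sqrt n<s\le6\sqrt n$ follows from the case $s=\sqrt n$.

Let $s>6\sqrt n$ and $t=n^{(d-1)/2}s$. Since $|Z|\le\norm X^d$ and
$t/2\ge n^{d/2}+t/3$,
\[
 \Pp\{|Z-M|>t\}\le2\Pp\{\norm X^d>t/2\}
 \le2\Pp\{\norm X^2>n+w_{s/3}\}.
\]
Lemma~\ref{lem:bennett} completes the proof of \eqref{eq:subg}.

To center at the mean, let $s\le\sqrt n$ and $s_1=s/4$. We may assume that
$\cI(s_1)$ exceeds a large absolute constant. For $s_1\le x\le\sqrt n$ we have
$\cI(x)\ge(x/s_1)^2\cI(s_1)$. For $x>\sqrt n$, the monotonicity of $J(w)/w$
and the bound $w_x\ge w_{\sqrt n}\log_2(1+x/\sqrt n)$ give
$\cI(x)\ge c\cI(\sqrt n)\log(1+x/\sqrt n)$. Hence
\[
 \cI(x)\ge c\cI(s_1)\log(1+x/s_1)\qquad\text{for all }x\ge s_1.
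\]
Integrating \eqref{eq:subg} yields $\E|Z-M|\le n^{(d-1)/2}s/2$. Now apply
\eqref{eq:subg} at $s/2$.
\end{proof}

\section{Sharpness and optimality}

Fix $u\ge1$ and $\ell>0$. For $v\ge1$ put
\[
 \Gamma(v)=\sup_{g\in\cS_\ell}\osc_vg(X).
\]
This quantity is finite and nondecreasing in $v$. We bound it from below by
the quantities that appear in the upper bound.

\medskip
\noindent\textit{Lower bound from gaps between quantiles.}

\begin{lemma}\label{lem:orthant}
Let $\eta\ge0$. Suppose that, for $i$ in a set $I$, there are $b_i\ge0$ and
$s_i\in[1,u]$ with
\[
 T_i(b_i+s_i)-T_i(b_i)\ge\eta\sqrt{s_i},\qquad
 \sum_{i\in I}e^{-b_i}s_i\ge u.
\]
Then $\Gamma(28u)\ge\eta\sqrt u/2$. The same holds for the increments
$T_i(-b_i)-T_i(-b_i-s_i)$.
\end{lemma}

\begin{proof}
Each term of the sum is at most $u$. Passing to a subset, we may assume that
the sum lies in $[u,2u]$. The function
\[
 g(x)=\Big(\sum_{i\in I}(x_i-T_i(b_i))_+^2\Big)^{1/2}
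\]
is convex and $1$-Lipschitz, and
$\Pp\{g(X)=0\}\ge\prod_i(1-e^{-b_i}/2)\ge e^{-2u}$.

Let $N=\sum_{i\in I}s_i\1_{\{\xi_i>b_i\}}$. Then $u/2\le\E N\le u$ and
$\E N^2\le3(\E N)^2$. The Paley--Zygmund and Markov inequalities give
$\Pp\{u/4\le N\le24u\}\ge1/24$. Condition on the set of $i\in I$ with
$\xi_i>b_i$. With probability $e^{-N}$, all these indices satisfy
$\xi_i>b_i+s_i$, and then $g(X)^2\ge\eta^2N$. Thus
$\Pp\{g(X)\ge\eta\sqrt u/2\}\ge e^{-28u}$. The last claim follows by
reflection.
\end{proof}

Call a window \emph{wide} if $\sum_ie^{-a_i^+}\le4u$ and
$\sum_ie^{-a_i^-}\le4u$. For a wide window,
\begin{equation}\label{eq:wide}
 \Pp\{\norm{X-\bar X}>2\Gamma(v)\}\le2e^{-v},\qquad v\ge4u.
\end{equation}
Indeed, $\norm{X-\bar X}$ is at most the sum of the distances from $X$ to the
orthants $\{x:x_i\le T_i(a_i^+)\ \forall i\}$ and
$\{x:x_i\ge T_i(-a_i^-)\ \forall i\}$. Each distance is a nonnegative function
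in $\cS_\ell$ that vanishes with probability at least $e^{-4u}$.

\begin{lemma}\label{lem:window}
If $\eta>2\Gamma(28u)/\sqrt u$, there is a wide window with
$\sigma(\ba)\le2\eta$.
\end{lemma}

\begin{proof}
Call $b\ge0$ bad for $i$ if $T_i(b+s)-T_i(b)>\eta\sqrt s$ for some
$s\in[1,u]$. Let $a_i^+$ be the smaller of $\log n$ and the infimum of the bad
levels. Whenever $a_i^+<\log n$, choose a bad level $b_i\le a_i^++1$.
Lemma~\ref{lem:orthant} gives $\sum e^{-b_i}<u$, so
$\sum_ie^{-a_i^+}\le eu+1\le4u$. Define $a_i^-$ symmetrically. No level in
$[0,a_i^+)$ is bad, and likewise on the negative side. Splitting an interval
at the origin gives $\sigma(\ba)\le2\eta$.
\end{proof}

\medskip
\noindent\textit{Lower bound from the variance term.}

\begin{lemma}\label{lem:tilt}
Let $Y_i,h_i,H_i$ be functions of $\xi_i$ with $\E Y_i=\E h_i=0$, $|h_i|\le1$
and $H_i\ge0$. Let $V,\delta>0$, and assume that
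\[
 \sum_i\E Y_i^2\le V,\qquad\sum_i\E h_i^2\le u,\qquad
 \sum_i\E h_iY_i\ge\delta\sqrt{uV}.
\]
Then, for each choice of sign,
\[
 \Pp\Big\{\pm\sum_iY_i\ge\frac\delta2\sqrt{uV},\ \
 \sum_iH_i\le C_\delta\sum_i\E H_i\Big\}\ge c_\delta e^{-u}.
\]
\end{lemma}

\begin{proof}
Let $\mathsf Q$ have density $\prod_i(1\pm h_i)$. Under $\mathsf Q$, the
variable $\pm\sum_iY_i$ has mean at least $\delta\sqrt{uV}$ and variance at
most $2V$, while $\sum_iH_i$ has mean at most $2\sum_i\E H_i$. By the
Paley--Zygmund and Markov inequalities, the event $E$ in the statement has
$\mathsf Q(E)\ge c_\delta$. By Cauchy--Schwarz,
$\mathsf Q(E)^2\le\Pp(E)\prod_i(1+\E h_i^2)\le e^u\Pp(E)$.
\end{proof}

\begin{proposition}\label{prop:variance}
For every wide window,
\[
 \gamma:=\min\{\ell,\sqrt{uV(\ba)}/\ell\}
 \le C\big(\sqrt u\,\sigma(\ba)+\Gamma(Cu)\big).
\]
\end{proposition}

\begin{proof}
Write $\sigma=\sigma(\ba)$, $V=V(\ba)$ and $\rho=\sqrt{V/u}$. We may assume
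that $\gamma>0$, which forces $\sigma>0$, and that
$\sqrt u\,\sigma\le\varepsilon\gamma$ for a small absolute $\varepsilon$. Then
\[
 \sigma^2\ell^2\le\varepsilon^2V,\qquad\sigma^2\le\varepsilon^2\rho.
\]
Choose $\phi_i$ as in the definition of $V$, with
$\sum_i\Var\phi_i(\bar X_i)\ge V/2$. Let $\chi_i'$ be $\phi_i'$ clipped at the
level $\rho/(4\sigma)\ge3\sigma$, and normalize $\chi_i$ by
$\E\chi_i(\bar X_i)=0$. The functions $\chi_i$ are again allowed in the
definition of $V$. By \eqref{eq:hardy2},
$\sum_i\Var(\phi_i-\chi_i)(\bar X_i)\le C\varepsilon^2V\le V/8$. Hence
\[
 V/8\le\sum_i\E\chi_i(\bar X_i)^2\le V.
\]

The function $k_i=\rho^{-1}\chi_i\circ\bar T_i$ satisfies the assumptions of
Lemma~\ref{lem:slow}. Let $\hat k_i$ be $k_i(\xi_i)$ clipped to $[-1,1]$, and
put $h_i=(\hat k_i-\E\hat k_i)/2$. Then $\sum_i\E h_i^2\le V/\rho^2=u$, and
\[
 \sum_i\E h_i\chi_i(\bar X_i)\ge\frac\rho2\sum_i\E\min\{k_i^2,1\}
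 \ge c\rho\sum_i\E k_i^2\ge c\sqrt{uV}.
\]
Put $\Psi(x)=\sum_i\chi_i(x_i)$, and apply Lemma~\ref{lem:tilt} with
$Y_i=\chi_i(\bar X_i)$ and $H_i=\chi_i'(\bar X_i)^2$. For an absolute
$C_1\ge1$, each of the sets
\[
 A=\{\Psi\le-c\sqrt{uV}\},\qquad
 B=\{\Psi\ge0,\ \norm{\nabla\Psi}\le C_1\ell\}
\]
contains $\bar X$ with probability at least $ce^{-u}$.

For $x\in B$ and $y\in A$, semiconvexity gives
\[
 \ip{\nabla\Psi(x)}{y-x}-\norm{y-x}^2/2\le\Psi(y)-\Psi(x)\le-c\sqrt{uV}.
\]
Use Lemma~\ref{lem:envelope} with $c_x=0$ and
$v_x=\nabla\Psi(x)/(C_1\ell)$. We obtain $g\in\cS_\ell$ with $g\ge0$ on $B$
and $g\le-c\gamma$ on $A$. If $v=Cu$ with $C$ large, \eqref{eq:wide} now gives
\[
 \Gamma(v)\ge\osc_vg(X)\ge c\gamma-4\Gamma(v).\qedhere
\]
\end{proof}

\medskip
\noindent\textit{Even degrees.}
When $d$ is even, the tensor does not distinguish $X$ from $-X$. We therefore
need even test functions.

\begin{lemma}\label{lem:even}
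Suppose that every marginal law occurs at least twice. For $v\ge1$ there is an
even $g\in\cS_\ell$ with $\osc_{4v+9}g(X)\ge\Gamma(v)/60$.
\end{lemma}

\begin{proof}
Split $X$ into blocks $Y_1,Y_2,Y_3$ such that $Y_1$ and $Y_2$ have the same
law and $Y_3$, which may be empty, is distributed as a subvector of $Y_1$. Let
$\Gamma_1$ be the analogue of $\Gamma$ for $Y_1$, and put $w=2v+3$.

Let $g\in\cS_\ell$ and let $X'$ be an independent copy of $X$. The event
$g(X)-g(X')\ge\osc_vg(X)$ has probability at least $e^{-2v}$. Pass from $X$ to
$X'$ one block at a time. Conditionally on the other blocks, each step changes
$g$ by at most $\Gamma_1(w)$, except with probability $4e^{-w}$. Since
$12e^{-w}<e^{-2v}$, we conclude that $\Gamma(v)\le3\Gamma_1(w)$.

Assume $\Gamma_1(w)>0$, and choose $h\in\cS_\ell$ with
$10\varepsilon:=\osc_wh(Y_1)\ge\Gamma_1(w)/2$. Let $h_0$ and $h_1$ be the even
and odd parts of $h$. The class $\cS_\ell$ is closed under averages and
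maxima. So it contains the even functions $h_0(x)$, $h_0(x)+|h_1(x)|$ and
\[
 g(x,y)=\tfrac12\max_\pm\{h(\pm x)+h(\pm y)\}
 =\tfrac12\big(h_0(x)+h_0(y)+|h_1(x)+h_1(y)|\big).
\]
If one of the first two has $\osc_{w+3}\ge\varepsilon$ at $Y_1$, we are done.
Otherwise there is a set of probability at least $1-e^{-w}/2$ on which $h_0$
varies by at most $\varepsilon$ and $|h_1|$ by at most $2\varepsilon$. Let $A$
and $B$ be its intersections with $\{h\le q_w^-(h(Y_1))\}$ and
$\{h\ge q_w^+(h(Y_1))\}$. Both have probability at least $e^{-w}/2$.

For $x\in B$ and $y\in A$ we have $h_1(x)-h_1(y)\ge9\varepsilon$. Hence
$h_1(x)>0>h_1(y)$, $|h_1(x)+h_1(y)|\le2\varepsilon$ and
$h_1(x)\ge7\varepsilon/2$. The values of $g$ on $B\times B$ therefore exceed
those on $B\times A$ by at least $\varepsilon$. Thus
$\osc_{2w+3}g(Y_1,Y_2)\ge\varepsilon\ge\Gamma(v)/60$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:lower} in Theorems~\ref{thm:main}
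and~\ref{thm:general}]
Assume $R>0$, and take $r,R,\ell$ from \eqref{eq:radii}. For
Theorem~\ref{thm:main}, let $W$ stand for $\beta(u)+\sqrt{nuV_1}/\ell$. In
both theorems,
\begin{equation}\label{eq:Gamma}
 \min\{W,\ell\}\le C\Gamma(Cu).
\end{equation}
For Theorem~\ref{thm:general}, apply \eqref{eq:wide} and
Proposition~\ref{prop:variance} to the window of Lemma~\ref{lem:window}, and
let $\eta$ decrease to $2\Gamma(28u)/\sqrt u$. For Theorem~\ref{thm:main},
Lemma~\ref{lem:orthant} with $I=\{1,\ldots,n\}$ gives
$\beta(u)\le2\Gamma(28u)$. The canonical window is wide, so
Lemma~\ref{lem:canonical} and Proposition~\ref{prop:variance} handle the other
term.

The function $f=\norm\cdot$ has $\osc_uf(X\od)=R^d-r^d$. It remains to attain
the second summand of $F(u)$, which equals
$\sqrt d\,R^{d-1}\min\{W,\ell\}$. Assume $W>0$. By \eqref{eq:Gamma} and
Lemma~\ref{lem:even}, there is $g\in\cS_\ell$, even if $d$ is even, with
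\[
 \osc_vg(X)\ge\gamma:=c\min\{W,\ell\},\qquad v=Cu.
\]
Put $\delta=\gamma/(200\sqrt d)\le R/(200d)$, and let $[r',R']$ be the
interval between $q_{v+2}^-(\norm X)$ and $q_{v+2}^+(\norm X)$. It contains
$R$. If $R'-r'>\delta$, then
\[
 \osc_{v+2}\norm X^d\ge d(R-\delta)^{d-1}\delta/2\ge c\sqrt d\,R^{d-1}\gamma,
\]
and $f=\norm\cdot$ again suffices.

Otherwise the shell $\{x:|\norm x-R|\le\delta\}$ has probability at least
$1-e^{-v}/2$. It contains sets $A,B$, each of probability at least
$e^{-v}/2$, such that $g(x)-g(y)\ge\gamma$ for $x\in B$ and $y\in A$. Write
$\hat x=Rx/\norm x$. Then $g(\hat x)-g(\hat y)\ge\gamma/2$. Let $f$ be the
distance to the convex hull of $\{\hat y\od:y\in A\}$. By
Lemma~\ref{lem:backward}, $f(\hat x\od)\ge\sqrt d\,R^{d-1}\gamma/28$ for
$x\in B$. On the shell,
\[
 \norm{x\od-\hat x\od}\le2dR^{d-1}\delta=\sqrt d\,R^{d-1}\gamma/100.
\]
Therefore $\osc_{v+1}f(X\od)\ge c\sqrt d\,R^{d-1}\gamma$.
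\end{proof}

\medskip
\noindent\textit{Lower bounds under moment assumptions.}
Suppose that $\E X_i^2=1$ and $d^2m_4\le n/16$. Chebyshev's inequality gives
$R^2\ge n(1-1/(2d))$. In the setting of Theorem~\ref{thm:main} it follows that
\begin{equation}\label{eq:Fbeta}
 F(u)\ge cn^{(d-1)/2}\min\{\sqrt n,\sqrt d\,\beta(u)\}.
\end{equation}

\begin{proof}[Proof of the lower bound in Corollary~\ref{cor:fourth}]
The term $\sqrt d\,\beta(u)$ is attained by \eqref{eq:Fbeta}. If $X_1^2$ is
not constant, apply Lemma~\ref{lem:tilt} with $V=nm_4$, $Y_i=X_i^2-1$ and
$h_i=\frac12\sqrt{u/n}\,(\sgn Y_i-\E\sgn Y_i)$. Each of the events
$\pm(\norm X^2-n)\ge c_\mu\sqrt{nu}$ has probability at least $c_\mu e^{-u}$.
Thus $f=\norm\cdot$ attains the term $d\sqrt u$.

If $X_1^2=1$ almost surely, then $R=\sqrt n$, and $\bar X_1=X_1$ when $c_\mu$
is small. The function $\phi(x)=4\pi^{-2}\sin(\pi x/2)$ lies in $\cC_1$ and
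has $\phi'(\pm1)=0$. Hence $V_1\ge c_\mu$, and Theorem~\ref{thm:main} gives
the term $d\sqrt u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subg-lower}]
Let $\Lambda\ge6$ solve $e^\Lambda=K^2\Lambda$, and put $\rho=e^{-\Lambda}$.
Then $\Lambda\asymp\log(eK)$ and $n\rho\ge c$. Let $\mu_K$ be the law of the
variable $X_1$ that has the sign of $\xi_1$ and satisfies
\[
 |X_1|=\begin{cases}
 b,&|\xi_1|\le\Lambda,\\
 2^{j-1}K\sqrt\Lambda,&4^j\Lambda<|\xi_1|\le4^{j+1}\Lambda,\quad j\ge0.
 \end{cases}
\]
On $E_1=\{|\xi_1|>\Lambda\}$ we have $K^2|\xi_1|/16\le X_1^2\le K^2|\xi_1|/4$,
and $1/4\le\E X_1^2\1_{E_1}\le1/2$. So we can choose $b\in(0,1]$ with
$\E X_1^2=1$. Also $\E e^{X_1^2/K^2}\le\frac43e^{1/K^2}\le2$.
Lemma~\ref{lem:bennett} gives $\E X_1^4\le C/\rho$.

Suppose first that $s\le\sqrt n$ and $\log(e+n/s^2)\ge B_1d\log(eK)$, where
$B_1$ is a large absolute constant. Put $u=\cI(s)\le s^2$. Then
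$\log(n/u)\ge\frac12\log(e+n/s^2)\ge\Lambda$. Choose $j\ge0$ with
$4^j\Lambda\le\log(n/u)<4^{j+1}\Lambda$. The pair $(4^j\Lambda,1)$ in
\eqref{eq:beta} gives
\[
 \beta(u)^2\ge cK^2u\log(n/u)\ge cs^2/d.
\]
Since $u\ge1$, we have $d^2\E X_1^4\le Cs^2\le n/16$. The claim follows from
\eqref{eq:Fbeta} and Theorem~\ref{thm:main}.

In all other cases $J(w)\asymp\cI(s)$ for $w=w_s$, by \eqref{eq:Jsmall}. We
take $f=\norm\cdot$. From $J(w)\ge c$ we get $\rho w^2\ge cn$, and then also
$\rho w\ge c$. Chebyshev's inequality gives
$\Pp\{\norm X^2\le n+C_2w\}\ge1/2$. Moreover,
\[
 (n+(C_2+1)w)^{d/2}-(n+C_2w)^{d/2}
 \ge c\big[(n+w)^{d/2}-n^{d/2}\big]=cn^{(d-1)/2}s.
\]
So it suffices to show that $E=\{\norm X^2\ge n+(C_2+1)w\}$ has probability at
least $e^{-CJ(w)}$. Put $y=B_2w/n$, where $B_2$ is a large absolute constant.

Assume $\rho(1+y)\le1$. Let $\mathsf Q$ be the product measure that gives each
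event $\{|\xi_i|>\Lambda\}$ probability $\rho(1+y)$ and keeps the conditional
laws on that event and on its complement. Under $\mathsf Q$, the mean of
$\norm X^2$ is at least $n+B_2w/5$, and its variance is at most
$Cn(1+y)/\rho\le CB_2w^2$. Hence $\mathsf Q(E)\ge1/2$ for large $B_2$. The
relative entropy satisfies
\[
 D(\mathsf Q\Vert\Pp)\le Cn\rho y\log(1+y)\le CJ(w),
\]
where we used $\log(1+y)\le\Lambda$. The bound
$D(\mathsf Q\Vert\Pp)\ge\mathsf Q(E)\log(1/\Pp(E))-\log2$ finishes this case.

If $\rho(1+y)>1$, then $w\ge cn/\rho$ and $J(w)\asymp w/K^2\ge c\Lambda$. In
this case one coordinate is enough:
\[
 \Pp(E)\ge\Pp\{|\xi_1|>\Lambda+Cw/K^2\}\ge e^{-CJ(w)}.\qedhere
\]
\end{proof}

\medskip
\noindent\textit{Additional remarks.}

\begin{remark}
For identically distributed coordinates, $\beta(u)$ alone is the concentration
function of convex $1$-Lipschitz functions of $X$. Such functions lie in every
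$\cS_\ell$. Letting $\ell\to\infty$ in Theorem~\ref{thm:semiconvex}, and using
\eqref{eq:hardy1} and Lemma~\ref{lem:canonical}, bounds their deviation by
$C\beta(u)$. The distance to an orthant in Lemma~\ref{lem:orthant} attains
this bound. This is a law-by-law form of the theorem of Huang and Tikhomirov,
and a fixed-dimension counterpart of the criterion in \cite{GRSST}.
\end{remark}

\begin{remark}
The quantity $\beta$ is easy to evaluate. For bounded or Gaussian coordinates
it is $O(\sqrt u)$. If $\norm{X_i}_{\psi_\alpha}\le K$ with $\alpha>0$, then
\[
 \beta(u)\le C_\alpha K\big(u^{1/\alpha}+\sqrt u\log^{1/\alpha}(e+n/u)\big).
\]
For the symmetric law with $\Pp\{|X_1|>x\}=e^{-x^\alpha}$ and for $u\le n$,
\[
 \beta(u)\asymp_\alpha\begin{cases}
 \sqrt u,&\alpha\ge2,\\
 u^{1/\alpha},&1\le\alpha\le2,\\
 u(u+\log n)^{1/\alpha-1},&\alpha\le1.
 \end{cases}
\]
After normalizing the variance, Corollary~\ref{cor:fourth} gives the exact
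order of the deviations of $X\od$ for each of these laws.
\end{remark}

\begin{remark}
The term involving $V_1$ cannot be dropped. For random signs $\norm X$ is
constant, yet the deviation has order $dn^{(d-1)/2}\sqrt u$ when
$u\le cn/d^2$. Intermediate powers of $d$ also occur. Let $d\ge4$,
$d^{-1}\le\varepsilon\le d^{-1/2}$ and $u\le cn/d^2$. Let $X_1$ be uniform on
$[-1,1]$ with probability $\varepsilon$, and a random sign otherwise. Then
$\beta(u)\le2\sqrt u$, and Bernstein's inequality gives
$R^2-r^2\le C\sqrt{\varepsilon nu}$. Also $V_1\asymp1/(\varepsilon d)$. The
upper bound follows from $\Var\phi(X_1)\le4\E\phi'(X_1)^2/\varepsilon$, and
the lower bound from $\phi(x)=c(\varepsilon d)^{-1/2}\sin(\pi x/2)$. Therefore
\[
 F(u)\asymp R^{d-1}\sqrt{du/\varepsilon},
\]
and the dependence on the degree takes every order between $d^{3/4}$ and $d$.
\end{remark}

\begin{remark}\label{rem:even}
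For even $d$, the lower bound in Theorem~\ref{thm:general} needs some
restriction on the marginals. If $X_1$ is a random sign and all other
coordinates vanish, then $X\od$ is constant, whereas $W\ge2$. We have not
determined the correct formula for every product measure with an unrepeated
marginal in even degree.
\end{remark}

\end{document}
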